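\documentclass[11pt,oneside,letterpaper]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2em,itemsep=3pt,topsep=2pt}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\raggedbottom
\emergencystretch=3em

\title[Small embeddings of partial factorizations]{Small Embeddings of Partial Factorizations of Complete Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

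\begin{abstract}
Cameron asked when a partial $1$-factorization of the complete $h$-uniform
hypergraph $K_m^h$ extends to a $1$-factorization of $K_n^h$. For graphs,
Cruse's theorem gives a simple criterion for every $n$. We prove that for
every $h\ge3$ and $\eps>0$ the problem is NP-complete throughout the range
$m+2\le n\le 2m-m^{\eps}$.

We also locate the obstruction when $n$ is large and close to $2m$. For
arbitrary edge multiplicity and target degrees, an admissible coloring
embeds exactly when its heavily loaded colors can be completed
simultaneously. It always embeds if its distance from the colorings whose
classes are all empty or saturated is at least a constant times $(2m-n)/m$.
The load threshold and this order of magnitude are best possible. In
particular, for large $n\ge2m$ the divisibility and degree-sum conditions
suffice, and all component counts can be minimized. Thus $n=2m$ is where
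the problem changes from NP-complete to trivial.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $h\ge3$, $\lambda\ge1$ and $n>m\ge h$ are integers, and
$[k]=\{1,\dots,k\}$. The hypergraph $\lambda K_v^h$ has $v$ vertices and
$\lambda$ copies of each $h$-set as edges. Put
\[
 d=n-m,\qquad A=\binom{m-1}{h-1},\qquad B=\binom{n-1}{h-1}.
\]

Let $s_1,\dots,s_k$ be positive integers. Let $\cG$ be a coloring of the
edges of $\lambda K_m^h$ with spanning color classes $G_1,\dots,G_k$, where
$G_i$ has maximum degree at most $s_i$. The classes may be irregular or
empty. An \emph{embedding} of $\cG$ extends it to a coloring of
$\lambda K_n^h$ whose $i$th class is $s_i$-regular for every $i$. This
requires \emph{admissibility}, that is,
\[
 h\mid ns_i\quad\text{for }i\in[k],\qquad
 \sum\nolimits_{i\in[k]}s_i=\lambda B.
\]
When $\lambda=1$ and all $s_i=1$, we are asking whether a proper
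$B$-coloring of $K_m^h$ extends to a $1$-factorization of $K_n^h$. This is
Cameron's problem~\cite{Cameron}, in the form studied by Bahmanian and
Rodger~\cite{BR}. Our first result shows that, unless
$\mathrm{NP}=\mathrm{coNP}$, it has no good characterization in almost the
whole range $n<2m$.

\begin{theorem}\label{thm:hard}
Fix $h\ge3$ and $0<\eps<1$. Let $m=m(n)$ be computable in time polynomial
in $n$, and suppose that
\[
 m+2\le n\le 2m-m^{\eps}
\]
for all large multiples $n$ of $h$. Given such an $n$ and a proper
$B$-coloring of $K_m^h$, it is NP-complete to decide whether the coloring
extends to a $1$-factorization of $K_n^h$.
\end{theorem}

The case $n=m+1$ is easy: the sets of vertices missed by the colors must be
distinct $(h-1)$-sets. At the other end of the range we can say where the
difficulty lies. Define the \emph{load} of color $i$ and the
\emph{dispersion} of $\cG$ by
\[
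 w_i=\frac{h|E(G_i)|}{ms_i}\in[0,1],\qquad
 \mu=\frac1{\lambda B}\sum\nolimits_{i\in[k]}s_iw_i(1-w_i).
\]
So $\mu=0$ exactly when every $G_i$ is empty or $s_i$-regular. A set
$I\subseteq[k]$ is \emph{completable} if $\lambda K_n^h$ has edge-disjoint
spanning $s_i$-regular subhypergraphs $F_i$, for $i\in I$, such that $F_i$
induces $G_i$ on the original vertices.

\begin{theorem}[Reduction to heavy colors]\label{thm:local}
For $h\ge3$ and $0<\theta<(h-2)/(h-1)$ there are $\eps>0$ and $n_0$ with
the following property. If $n\ge\max\{(2-\eps)m,n_0\}$ and admissibility
holds, then $\cG$ has an embedding if and only if $\{i:w_i\ge\theta\}$ is
completable.
\end{theorem}

\begin{theorem}[Dispersion criterion]\label{thm:dispersion}
For $h\ge3$ there are $C$ and $n_0$ such that $\cG$ has an embedding
whenever $n\ge n_0$, admissibility holds, and
\[
 \mu\ge C\,\frac{2m-n}{m}.
\]
\end{theorem}

None of the constants depends on $\lambda$, $k$ or the target degrees. The
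number $(h-2)/(h-1)$ cannot be increased, and the bound on $\mu$ has the
correct order; see Section~\ref{sec:sharp}. The condition on $\mu$ is
vacuous for $n\ge2m$, which leads to the following.

\begin{corollary}\label{cor:2m}
For $h\ge3$ there is $n_0$ such that, if $n\ge\max\{2m,n_0\}$, then $\cG$
has an embedding if and only if admissibility holds. The embedding can be
chosen so that every color with $s_i\ge2$ has exactly one more component
than $G_i$ has $s_i$-regular components, which is the minimum possible.
\end{corollary}

The hardness proof places a matching problem on a few vertices and uses a
tight counting inequality to stop the other colors from interfering with
it. The positive results have two parts. When $\mu$ is bounded away from
zero, we solve a fractional problem separately on each $h$-set of original
vertices, average, and round. When $\mu$ is small there may be no slack at
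all, and we correct a random coloring by exchanges among three colors.

The problem goes back to Ryser's theorem on Latin
rectangles~\cite{Ryser}. For graphs and even $n$, Cruse~\cite{Cruse} showed
that a proper $(n-1)$-coloring of $K_m$ extends exactly when each color has
at least $m-n/2$ edges. For hypergraphs, Baranyai~\cite{Baranyai}
constructed $1$-factorizations of $K_n^h$. H\"aggkvist and
Hellgren~\cite{HH} proved the conjecture of Baranyai and Brouwer~\cite{BB}
that a $1$-factorization of $K_m^h$ extends exactly when $h\mid n$ and
$n\ge2m$. Regular classes of higher degree were treated by Bahmanian and
Newman~\cite{BN}. For regular classes with color-dependent degrees,
Bahmanian~\cite{CFD2} reduced the problem to a system of integer counts,
solved it for $h\le3$, and showed that admissibility suffices for $h\ge4$
and $n\ge(h-1)m$. That paper was our starting point.
Theorem~\ref{thm:hard} shows that for irregular classes no efficiently
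solvable system can play the same role, even for $h=3$, unless
$\mathrm P=\mathrm{NP}$.

For arbitrary colorings, admissibility was shown to suffice for
$n\ge(h-1)(2m-1)$ by Bahmanian and Johnsen~\cite{BJ}, following results for
$h\le5$ in~\cite{BR,Bah19}. Wang, Feng and Wang~\cite{WFW} improved this to
$n>(m-1)/(1-2^{-1/(h-1)})+h-1$, which is about $hm/\ln2$ for large $h$ and
$m$. They suggested that the true bound might be $2m$.
Corollary~\ref{cor:2m} confirms this for large $n$. The overall picture
parallels that for partial Steiner triple systems, where embeddings of
admissible order at least $2m+1$ always exist~\cite{BH} and smaller ones
are NP-complete to detect~\cite{Colbourn,BDH}. Cheng, Glock and
Lane~\cite{CGL} recently factorized regular hypergraphs of large minimum
codegree, in a setting where no colors are prescribed.

Section~\ref{sec:prelim} collects the tools, and Section~\ref{sec:hard}
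proves Theorem~\ref{thm:hard}. Section~\ref{sec:rows} restates the problem
in terms of set partitions. Sections~\ref{sec:large} and~\ref{sec:small}
treat large and small dispersion. Section~\ref{sec:final} deduces the
remaining statements and discusses sharpness.

\section{Preliminaries and fair detachment}\label{sec:prelim}

Edges may be multisets, and degrees count occurrences. We write $S\alpha^r$
for the edge consisting of $S$ and $r$ copies of a vertex $\alpha\notin S$.
The notation $x\approx y$ means $\lfloor y\rfloor\le x\le\lceil y\rceil$,
and $c(H)$ is the number of components of $H$.

To \emph{amalgamate} a set of vertices is to identify them. To
\emph{detach} $\alpha$ into $g$ vertices is to share its occurrences among
$g$ new vertices so that no edge receives one of them twice. Edges keep
their colors in both operations. In the component containing $\alpha$,
consider the equivalence relation on edges generated by having a common
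vertex other than $\alpha$. Its classes are the \emph{$\alpha$-wings}, and
$\omega_\alpha(H)$ denotes their number.

\begin{lemma}[Bahmanian {\cite[Theorem~1.1]{CFD1}}]\label{lem:fair}
Let $\cH$ be a hypergraph with color classes $H_i$ in which no edge
contains $\alpha$ more than $g$ times. Then $\alpha$ can be detached into
$g$ vertices so that the resulting hypergraph $\cF$, with classes $F_i$,
satisfies
\[
 \deg_{F_i}(x)\approx\deg_{H_i}(\alpha)/g,\qquad
 \mult_{\cF}(S\cup U)\approx\mult_{\cH}(S\alpha^{|U|})\big/\tbinom g{|U|}
\]
for every new vertex $x$ and nonempty set $U$ of new vertices. Moreover,
$c(F_i)=c(H_i)$ for every $i$ with
$\deg_{H_i}(\alpha)-\omega_\alpha(H_i)\ge g-1$.
\end{lemma}

We need an algorithmic version of the exact case. It uses \emph{flow
rounding}: if the edges of a bipartite multigraph have weights in $[0,1]$,
then one can find in polynomial time a subgraph in which each degree is the
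floor or ceiling of the weighted degree. The argument is
Baranyai's~\cite{Baranyai}.

\begin{lemma}\label{lem:exact}
Suppose that $g$ divides $\deg_{H_i}(\alpha)$ for every $i$, and that
$\mult_{\cH}(S\alpha^r)=\beta_{S,r}\binom gr$ with $\beta_{S,r}$ an integer
for every multiset $S$ and every $r\ge1$. Then a detachment with
$\deg_{F_i}(x)=\deg_{H_i}(\alpha)/g$ and
$\mult_{\cF}(S\cup U)=\beta_{S,|U|}$ can be found in polynomial time.
\end{lemma}

\begin{proof}
Give each copy of $S\alpha^r$ weight $r/g$. Color $i$ has total weight
$\deg_{H_i}(\alpha)/g$, and the copies of $S\alpha^r$ have total weight
$\beta_{S,r}\binom{g-1}{r-1}$. Flow rounding selects edges with exactly
these totals. In each of them replace one $\alpha$ by a new vertex. The
hypotheses now hold for $g-1$, so we can repeat.
\end{proof}

Let $V$ be the set of $m$ original, or \emph{old}, vertices. An edge of
$\lambda K_n^h$ not contained in $V$ is \emph{added}, and its \emph{trace}
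is its intersection with $V$. A set $S\subseteq V$ with $|S|\le h-1$ is the
trace of
\[
 f(S)=\lambda\binom{d}{h-|S|}
\]
added edges. We call $f(S)$ its \emph{capacity}. Color $i$ needs
$e_i=ns_i/h-|E(G_i)|$ added edges. The following reduction underlies
\cite{BR,BJ,WFW,CFD2}.

\begin{lemma}\label{lem:traces}
Assume admissibility. A set $I$ of colors is completable if and only if
there are multisets $\cT_i$ of traces, for $i\in I$, such that
$|\cT_i|=e_i$, each $v\in V$ lies in $s_i-\deg_{G_i}(v)$ members of
$\cT_i$, and each $S$ occurs at most $f(S)$ times in all. An embedding
exists if and only if $[k]$ is completable.
\end{lemma}

\begin{proof}
Necessity is clear. Conversely, add to $G_i$ an edge $S\alpha^{h-|S|}$ for
each $S\in\cT_i$. Then $\alpha$ has degree $ds_i$ in color $i$. Detaching
it into $d$ vertices by Lemma~\ref{lem:fair} gives $s_i$-regular classes in
which each added $h$-set is used at most $\lambda$ times in all. For
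$I=[k]$, these classes use every edge, because $\sum_is_i=\lambda B$.
\end{proof}

We also use Kahn's extension of the Pippenger--Spencer theorem~\cite{PS}.

\begin{lemma}[Kahn~\cite{Kahn}]\label{lem:kahn}
For every $h$ and $\zeta>0$ there is $\delta>0$ with the following
property. Suppose a hypergraph, with parallel edges allowed, has edges that
are sets of size at most $h$, has maximum degree at most $D$, and has at
most $\delta D$ edges through any two vertices. Then its edges can be
properly colored with at most $(1+\zeta)D$ colors.
\end{lemma}

Finally, we use Chernoff's bound and the bounded differences inequality for
permutations~\cite{McD}. The latter says that if a function of a uniformly
random permutation of at most $m$ points changes by $O(1)$ under each
transposition, then it deviates from its mean by $t$ or more with
probability at most $2\exp(-\Omega(t^2/m))$.

\section{Hardness for \texorpdfstring{$m+2\le n\le2m-m^{\eps}$}{n<2m}}\label{sec:hard}

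In this section $\lambda=1$ and all target degrees are $1$. Implicit
constants depend only on $h$ and $\eps$. The problem is clearly in NP. We
reduce from positive one-in-three satisfiability, which is
NP-complete~\cite{Schaefer,GJ}. An instance $\Phi$ consists of $L$ clauses,
each a set of three variables. It is \emph{satisfiable} if some truth
assignment makes exactly one variable true in each clause.

\subsection{A matching problem}

Let $2\le u\le h-1$ and $r\ge2$. A \emph{$(u,r)$-system} consists of a
$u$-uniform hypergraph $\Gamma$ with edge multiplicities at most $2$,
together with sets $Q_1,\dots,Q_q\subseteq V(\Gamma)$ of size $ur$ such
that each vertex $v$ lies in exactly $\deg_\Gamma(v)$ of them. It is
\emph{solvable} if $E(\Gamma)$ can be partitioned into perfect matchings of
$Q_1,\dots,Q_q$. The use of glued tori in the next proof follows
Holyer~\cite{Holyer}.

\begin{lemma}\label{lem:system}
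From $\Phi$ one can construct, in time polynomial in $L$ and $r$, a
$(u,r)$-system with $O(rL)$ vertices and $q=O(L)$ that is solvable if and
only if $\Phi$ is satisfiable.
\end{lemma}

\begin{proof}
First let $u=r=2$. For a variable occurring in $g$ clauses, take the
toroidal grid on $\mathbb Z_{4g}\times\mathbb Z_4$. Name each square face
by its lower left corner. Call the faces $(4t,0)$ \emph{holes}, and assign
one hole to each occurrence of the variable. For each clause, identify its
three holes by translation. Give the two horizontal sides of the resulting
square multiplicity $1$ and its two vertical sides multiplicity $2$. All
other grid edges have multiplicity $1$. This defines $\Gamma$. The sets
$Q_j$ are the vertex sets of the faces other than holes.

The identifications preserve the parity of the coordinate sum, so no
diagonal of a face is an edge. Thus each $Q_j$ must choose either its
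horizontal sides or its vertical sides. An edge that is not a side of a
hole lies in exactly two of the $Q_j$, and it is used exactly once if and
only if they make opposite choices. The faces of a torus remain connected
when its holes are removed. Hence a solution follows one of the two
checkerboard patterns on each torus.

In either pattern, all faces that share a side with a hole make the same
choice. Call the variable true if that choice is horizontal. A true
variable uses each horizontal side of its holes once, and a false variable
uses each vertical side once. The multiplicities are therefore met exactly
when each clause has one true variable. Also, giving weight $1/3$ to the
true pattern and $2/3$ to the false pattern on every torus covers each edge
according to its multiplicity. This proves the degree condition.

For $u>2$, take disjoint sets $X_0,X_1$ of $u-2$ further vertices. Add
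$X_{b\bmod2}$ to each horizontal edge with second coordinate $b$, and
$X_{a\bmod 2}$ to each vertical edge with first coordinate $a$. Add
$X_0\cup X_1$ to each $Q_j$. Opposite sides receive different sets, so the
argument above is unchanged. For $r>2$, add to $\Gamma$, for each $j$, a
further $r-2$ disjoint edges on fresh vertices, and put these vertices in
$Q_j$.
\end{proof}

\subsection{The special colors}

Put $c=\eps/(10h)$. Choose a multiple $n$ of $h$, polynomially large in
$L$, so that $m=m(n)$ is sufficiently large and $L\le m^{c/3}$. We
distinguish two cases throughout.
\begin{enumerate}
\item If $d\le m^c$, put $u=h-1$ and $r=d$.
\item If $d>m^c$, put $u=2$ and choose $r\in\{2,\dots,h\}$ with
$r\equiv-d\pmod{h-1}$.
\end{enumerate}
Take the $(u,r)$-system of Lemma~\ref{lem:system}. Let
$\phi=\binom d{h-u}\ge2$ be the capacity of a $u$-set.

For every $u$-set $T\subseteq V(\Gamma)$, including the nonedges, form a
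set $Q_T$ of size $ur$ by adding fresh vertices to $T$. By
Lemma~\ref{lem:exact}, we can find a $1$-factorization of the complete
$u$-uniform hypergraph on $Q_T$. List each of its factors $\phi$ times,
except that the factor containing $T$ is listed $\phi-\mult_\Gamma(T)$
times. These are the \emph{guard matchings} of $T$. No $u$-set lies in two
of the sets $Q_T$.

Let $Z$ consist of all the vertices introduced so far and $2h$ spare
vertices, and put $z=|Z|$. In case (i) we have
$z=O(d(dL)^{h-1})\le m^{1/5}$. In case (ii) we have
$z=O(L^2)=O(m^{2c/3})$, so $z=o(d)$ and $z^2=o(m^{\eps})$.

Regard $Z$ as a subset of $V$, and put $Y=V\setminus Z$. In $K_n^h$,
amalgamate $Y$ into a vertex $y$ and the $d$ new vertices into a vertex
$\nu$. The resulting hypergraph $\cA$ has
\[
 \mult_{\cA}(Sy^a\nu^b)=\binom{|Y|}a\binom db
 \qquad\text{for }S\subseteq Z,\ |S|+a+b=h.
\]
For each copy of an edge $T$ of $\Gamma$, \emph{reserve} one copy of
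$T\nu^{h-u}$. We will color all other edges of $\cA$ with $B$ colors.

There are $q$ \emph{test colors}. In all counts, we treat test color $j$ as
if it already contained $r$ edges that together cover $Q_j$ once and $\nu$
exactly $r(h-u)$ times. At every vertex, these imaginary edges have the
same total degree as the reserved edges. With this convention, our aim is
to make every color \emph{full}, meaning that it has degree $1$ at each
vertex of $Z$, degree $|Y|$ at $y$, and degree $d$ at $\nu$.

Each guard matching $M$ has its own \emph{guard color}, which receives an
edge $T\nu^{h-u}$ for every $T\in M$. In case (i), each test or guard color
now has degree $d$ at $\nu$. In case (ii), we reach this degree by giving
each of them $(d-r(h-2))/(h-1)$ copies of $y\nu^{h-1}$. This is an integer
by the choice of $r$.

In case (ii) only, we add \emph{draining colors}. Their purpose is to use
every copy of $\nu^h$ and of $v\nu^{h-1}$ for $v\in Z$. Let $b$ be the
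largest integer with $b\equiv d\pmod{h-1}$ and $hb+(h-1)z\le d$. Then
$b=d/h-O(z)$ and $b\le(d-h+1)/h$. Hence
\[
 K_0=\left\lfloor\binom dh\Big/b\right\rfloor
 \quad\text{satisfies}\quad
 \binom d{h-1}\le K_0\le\binom{d-1}{h-1}+O(zd^{h-2}).
\]
Give $b$ copies of $\nu^h$ to each of $K_0$ colors. Give the first
$\binom d{h-1}$ of these colors a copy of $v\nu^{h-1}$ for every $v\in Z$.
Then bring the degree at $\nu$ up to $d$ in each of the $K_0$ colors, using
$O(z)$ copies of $y\nu^{h-1}$.

One last draining color takes the remaining $b'<b$ copies of $\nu^h$. It
also takes $t\le h-2$ edges $vv'\nu^{h-2}$ on disjoint pairs of spare
vertices, where $t$ is chosen so that $h-1$ divides $d-hb'-t(h-2)$. This
number is nonnegative because $d-hb'\ge(h-1)z$. Copies of $y\nu^{h-1}$
again bring the degree at $\nu$ up to $d$. Altogether we have used
$O(z^2d^{h-1})$ copies of $y\nu^{h-1}$, fewer than the
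$|Y|\binom d{h-1}$ available.

Test, guard and draining colors are \emph{special}, and all others are
\emph{ordinary}. Special colors will receive no further edge containing
$\nu$.

\subsection{Coloring the remaining edges}

\begin{lemma}\label{lem:fill}
The remaining unreserved edges of $\cA$ can be colored in polynomial time
so that all $B$ colors are full.
\end{lemma}

\begin{proof}
The \emph{shortfall} of a color at a vertex is its required degree there
minus its current degree. Every degree in $\cA$ is $B$ times the required
degree. So the shortfalls at a vertex always sum to its degree in the
uncolored unreserved edges. Since $h\mid n$, a color with no shortfall on
$Z\cup\{\nu\}$ has shortfall divisible by $h$ at $y$. Let $K$ be the number
of special colors.

\begin{enumerate}
\item Suppose $d\le m^c$. Then $K\le q+\phi z^{h-1}=o(B)$. There are
$O((z+d)^2m^{h-2})=o(B)$ edges with at most $h-2$ copies of $y$. Give each
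of those that is still uncolored and unreserved an ordinary color of its
own. The edges left are $vy^{h-1}$, for $v\in Z\cup\{\nu\}$, and $y^h$.
Distribute the former so as to remove all shortfalls on $Z\cup\{\nu\}$.
Each color now has degree at most $h(z+d)\le|Y|$ at $y$, so the copies of
$y^h$ make all colors full.

\item Suppose $d>m^c$. Then $K\le\binom{d-1}{h-1}+O(z^2m^{h-2})$. Since
$d\le m-m^{\eps}$ and $z^2=o(m^{\eps})$, we obtain
\begin{equation}\label{eq:room}
 K\le B/2,\qquad \binom{|Y|-1}{h-1}-K=\Omega\bigl((m-d)m^{h-2}\bigr).
\end{equation}
Make each special color full, first with copies of $vy^{h-1}$ for $v\in Z$
and then with copies of $y^h$. Before the second step its degree at $y$ is
at most $d/2+hz\le|Y|$. By \eqref{eq:room} there are enough edges. Indeed,
each special color takes at most $|Y|/h$ copies of $y^h$, so
$\Omega((m-d)B)$ copies remain.

Give each remaining edge with two or more vertices in $Z$ an ordinary color
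of its own; there are $o(B)$ such edges. For each $v\in Z$, distribute the
remaining edges through $v$ among the colors that miss $v$, one to each.
For $2\le t\le h$, share the remaining copies of $y^{h-t}\nu^t$ as equally
as possible among the ordinary colors. Any two ordinary colors now have
degrees differing by $O(z)$, both at $\nu$ and at $y$.

Only the edges $y^{h-1}\nu$ and $y^h$ are left. There are
$d\binom{|Y|}{h-1}=\Omega(dB)$ copies of $y^{h-1}\nu$, so the average
shortfall at $\nu$ is $\Omega(d)$. As $z=o(d)$, every ordinary color has
positive shortfall at $\nu$, and we remove it using these edges. The
shortfalls at $y$ then still differ by $O(z)$, and their average is
$\Omega(m-d)$. Hence they are all positive, and the copies of $y^h$ make
all colors full.\qedhere
\end{enumerate}
\end{proof}

\subsection{Correctness of the reduction}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
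Discard the imaginary edges. No reserved edge contains $y$, so
Lemma~\ref{lem:exact} lets us detach $y$ into $Y$ in the colored
hypergraph. The edges avoiding $\nu$ then form a proper $B$-coloring $\cG$
of $K_m^h$. This is the output of the reduction. For a color $i$, let $U_i$
be the set of old vertices missed by $G_i$. If $i$ is a test or guard
color, then $U_i\cap Z$ is the corresponding set $Q_j$ or $Q_T$.

If the system is solvable, use a solution to color the reserved edges with
the test colors. Detaching $\nu$ gives an embedding.

Conversely, suppose that $\cG$ has an embedding. We claim that in each test
or guard color $i$, the traces meeting $Z$ partition $U_i\cap Z$ into
$u$-sets.
\begin{enumerate}
\item If $d\le m^c$, then $U_i\subseteq Z$ and $|U_i|=d(h-1)$. So color $i$
has $d$ added edges. Each has exactly one new vertex, which proves the
claim.

\item If $d>m^c$, put $\wt(S)=|S\cap Z|+2|S\cap Y|$. The sum of $2-\wt(e)$
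over the added edges $e$ of color $i$ equals
\[
 \delta_i=2(d+|U_i|)/h-\wt(U_i),
\]
which depends only on $\cG$. We evaluate it from the construction, where
the $r$ imaginary edges of a test color have total weight $2r$. There,
every added edge of a test or guard color has weight $2$. Every added edge
of a draining color has weight at most $2$, and the draining colors contain
all added edges of weight less than $2$. Thus $\delta_i=0$ for test and
guard colors, and
\[
 \sum\nolimits_{i\text{ special}}\delta_i
 =\sum\nolimits_{e\text{ added}}\max\{0,2-\wt(e)\}.
\]
In the given embedding, this equality is possible only if no added edge of
a special color has weight greater than $2$. So when $\delta_i=0$, all
added edges of color $i$ have weight exactly $2$. The claim follows.
\end{enumerate}

Fix a $u$-set $T\subseteq V(\Gamma)$ and a vertex $v\in T$. There are
$\phi\binom{ur-1}{u-1}-\mult_\Gamma(T)$ guard colors of $T$, and each
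covers $v$ with a $u$-subset of $Q_T$. The subsets other than $T$ account
for at most $\phi\binom{ur-1}{u-1}-\phi$ of them. Hence these colors use
the trace $T$ at least $\phi-\mult_\Gamma(T)$ times, and the test colors
use it at most $\mult_\Gamma(T)$ times. The test colors therefore give
edge-disjoint perfect matchings of $Q_1,\dots,Q_q$ in $\Gamma$. As
$|E(\Gamma)|=qr$, the system is solvable. Lemma~\ref{lem:system} completes
the proof.
\end{proof}

\section{Rows and partitions}\label{sec:rows}

We return to general $\lambda$ and $s_i$. Until Section~\ref{sec:proofs},
we assume admissibility and
\[
 (2-\eps)m\le n\le2m+1.
\]
Here $\eps$ is now a small constant, and $m$ is large in terms of all the
constants. Implicit constants depend only on $h$ and, where relevant,
$\theta$. Put $R=\lambda B$ and $a=A/B$. Then $a=2^{1-h}+O(\eps)$, so
$1-ha>1/5$. For $|S|=u\le h-1$ we have $f(S)\ge d$ and
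\begin{equation}\label{eq:capacity}
 f(S)=(1+O(\eps))\frac{\lambda m^{h-u}}{(h-u)!}=\Theta(Rm^{1-u}).
\end{equation}

We split color $i$ into $s_i$ \emph{rows}. List each $v\in V$ consecutively
$s_i-\deg_{G_i}(v)$ times, and deal the list cyclically to the rows. Row
$j$ receives a set $U_j\subseteq V$. Also split $e_i$ as equally as
possible into integers $p_j$, one for each row of the color. There are $R$
rows in all, and each vertex is absent from exactly $\lambda A=aR$ of them.
We have
\[
 \bigl|p_j-(d+|U_j|)/h\bigr|\le2,
\]
and the differences inside the absolute value sum to zero over the rows of
any color. Put $\rho_j=|U_j|/m$. For a row of color $i$ we have
$|\rho_j-(1-w_i)|\le1/m$. Hence
\begin{equation}\label{eq:moments}
 \sum\nolimits_j(1-\rho_j)=aR,\qquad
 \sum\nolimits_j\rho_j(1-\rho_j)=(\mu+O(1/m))R.
\end{equation}

A \emph{partition of row $j$} is a partition $P_j$ of $U_j$ into nonempty
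parts of size at most $h-1$. Parts of sizes one and two are
\emph{singletons} and \emph{pairs}. We write $N(S)$ for the number of rows
in which $S$ is a part.

\begin{lemma}\label{lem:rows}
Suppose traces have been chosen for a possibly empty set of colors as in
Lemma~\ref{lem:traces}, and let $f'(S)$ be the unused capacity of $S$. If
the rows of the other colors have partitions with $|P_j|\le p_j$ and
$N(S)=f'(S)$ for $|S|\ge2$, then $\cG$ has an embedding.
\end{lemma}

\begin{proof}
With $j$ running over the remaining rows, admissibility gives
\begin{equation}\label{eq:balance}
 \sum\nolimits_{S\ni v}f'(S)=|\{j:v\in U_j\}|\quad\text{for }v\in V,
 \qquad
 \sum\nolimits_Sf'(S)=\sum\nolimits_jp_j.
\end{equation}
The first identity forces $N(\{v\})=f'(\{v\})$. Add $p_j-|P_j|$ empty sets
to row $j$. By the second identity, the empty set is used $f'(\varnothing)$
times. Now apply Lemma~\ref{lem:traces}.
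\end{proof}

A set is \emph{free} in a row if each of its vertices is a singleton there.
We \emph{insert} it by merging those singletons.

\begin{lemma}\label{lem:insert}
Let $\mathcal L$ be a multiset of nonempty sets of size at most $h-1$, with
each vertex in at most $\gamma R$ members. Suppose each member is free in
at least $\sigma R$ rows, where $\sigma\ge2h\gamma>0$. Then all members can
be inserted, with at most $2\gamma m/\sigma+1$ insertions in each row.
\end{lemma}

\begin{proof}
Insert the members one at a time. Since $|\mathcal L|\le\gamma mR$, at most
$\sigma R/2$ rows have already received $2\gamma m/\sigma$ or more. The
next member has ceased to be free in at most $(h-1)\gamma R<\sigma R/2$
rows. So some row is available.
\end{proof}

\section{Embeddings when the dispersion is large}\label{sec:large}

\begin{proposition}\label{prop:large}
For every $\eta>0$ there is $\eps>0$ such that, for large $m$, every $\cG$
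with $\mu\ge\eta$ has an embedding.
\end{proposition}

\subsection{Fractional partitions}

We first work inside a single $h$-set. Averaging local solutions is a
familiar device for fractional clique decompositions~\cite{BKLMO}. Here it
helps because more than a fifth of the rows contain any given $h$-set. Put
$c_0=2^{-h}/h$.

\begin{lemma}\label{lem:local}
Let $K$ be an $h$-set and $\varnothing\ne T\subseteq K$. There is a
function $g_T$ from the proper subsets of $K$ to $[0,1]$, vanishing on sets
that meet $T$, with the following properties.
\begin{enumerate}
\item $\sum_{S\ni x}g_T(S)=1$ for $x\in K\setminus T$, and
$\sum_Sg_T(S)=2-|T|/h$.
\item $g_T(S)\ge c_0$ if $S\subseteq K\setminus T$ and $|S|\le1$.
\item The difference $\delta_T(S)=|T\setminus S|/(h-|S|)-g_T(S)$ is
nonnegative. It is at least $c_0$ if $|S|\le1$ and $K\setminus S$ has both
a vertex in $T$ and a vertex outside $T$.
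\end{enumerate}
\end{lemma}

\begin{proof}
Put $t=|T|$ and $v=h-t$. If $v=0$, take $g_T(\varnothing)=1$. If $v=1$,
take $g_T(\varnothing)=1/h$ and $g_T(K\setminus T)=1$. If $v\ge2$, take
\[
 g_T(\varnothing)=\frac3{4h},\qquad
 g_T(K\setminus T)=\frac{t+3/4}h,\qquad
 g_T(S)=\beta=\frac{v-3/4}{h(2^{v-1}-1)}
\]
for all other $S\subseteq K\setminus T$. Parts (i) and (ii) follow by
substitution.

For (iii), the case in which $S$ meets $T$ is immediate. We also have
$\delta_T(K\setminus T)\ge0$, and $\delta_T(\varnothing)\ge1/(4h)$ when
$v\ge1$. For the other sets, $\delta_T(S)\ge t/(h-1)-\beta$. If $v\ge3$,
then $\beta\le1/h$, so this is at least $1/(h(h-1))$. If $v=2$, it equals
$(h-2)/(h-1)-5/(4h)\ge1/12$.
\end{proof}

\begin{lemma}\label{lem:fractional}
Suppose $\mu\ge\eta$. There is $\sigma=\sigma(h,\eta)\in(0,1/4)$, and there
are nonnegative weights $t_j(S)=O(m^{1-|S|})$ for $S\subseteq U_j$ with
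$|S|\le h-1$, such that for every row $j$, every $x\in U_j$ and every trace
$S$,
\begin{gather*}
 \sum\nolimits_{S'\ni x}t_j(S')=1+O(\eps),\qquad
 \sum\nolimits_{S'}t_j(S')=p_j+O(\eps m),\qquad
 \sum\nolimits_{j'}t_{j'}(S)=(1+O(\eps))f(S),\\
 t_j(\{x\})\ge3\sigma,\qquad t_j(\varnothing)\ge3\sigma m.
\end{gather*}
Here $t_j(S)=0$ if $S\not\subseteq U_j$.
\end{lemma}

\begin{proof}
Fix an $h$-set $K\subseteq V$. Let $\pi(T)$ be the proportion of rows with
$K\setminus U_j=T$. Then $\sum_{T\ni x}\pi(T)=a$ for $x\in K$, and so
$\pi(\varnothing)\ge1-ha>1/5$. For $S\subsetneq K$, put
\begin{equation}\label{eq:remainder}
 r_K(S)=a-\sum\nolimits_{T\ne\varnothing}\pi(T)g_T(S)
       =\sum\nolimits_{T\ne\varnothing}\pi(T)\delta_T(S)\ge0.
\end{equation}
The second equality holds because $\sum_T\pi(T)|T\setminus S|=(h-|S|)a$. By
Lemma~\ref{lem:local}(i),
\begin{align*}
 \sum\nolimits_{S\ni x}r_K(S)
 &=(2^{h-1}-1)a-(1-\pi(\varnothing)-a)=\pi(\varnothing)+O(\eps),\\
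 \sum\nolimits_Sr_K(S)
 &=(2^h-1)a-2(1-\pi(\varnothing))+a=2\pi(\varnothing)+O(\eps).
\end{align*}
Define $g_{j,K}=r_K/\pi(\varnothing)$ if $K\subseteq U_j$, and
$g_{j,K}=g_{K\setminus U_j}$ otherwise. In both cases,
Lemma~\ref{lem:local}(i) holds for $g_{j,K}$ with $T=K\setminus U_j$, up to
an error $O(\eps)$. Moreover, $\sum_jg_{j,K}(S)=aR=\lambda A$ for every
$S\subsetneq K$.

Now put
\[
 t_j(S)=\frac1A\sum\nolimits_{K\supseteq S}g_{j,K}(S).
\]
This is $O(m^{1-|S|})$. Each vertex lies in $A$ of the sets $K$, which
gives the first equation. The total weight in row $j$ is
$(m/h)(1+\rho_j)+O(\eps m)$, which gives the second. The third follows from
$\sum_jt_j(S)=\lambda\binom{m-|S|}{h-|S|}$ and \eqref{eq:capacity}.

For the lower bounds, let $S\subseteq U_j$ with $|S|\le1$, and let $K$ be a
uniformly random $h$-set containing $S$. It suffices to bound the mean of
$g_{j,K}(S)$ from below. There are two cases.
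\begin{enumerate}
\item If $1-\rho_j\ge\eta/(4h)$, then $K\not\subseteq U_j$ with probability
at least $\eta/(4h)$. By Lemma~\ref{lem:local}(ii), the mean is at least
$c_0\eta/(4h)$.

\item Otherwise $K\not\subseteq U_j$ with probability at most $\eta/4$.
Choose distinct $x',x''\in K\setminus S$ at random. Let $\psi$ be the
proportion of rows that contain $x'$ but not $x''$. By \eqref{eq:moments},
$\psi$ has mean $\mu+O(1/m)$. By \eqref{eq:remainder} and
Lemma~\ref{lem:local}(iii), $g_{j,K}(S)\ge r_K(S)\ge c_0\psi$ whenever
$K\subseteq U_j$. As $\psi\le1$, the mean of $g_{j,K}(S)$ is at least
$c_0\eta/2$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Rounding}

For a family $M$ of disjoint sets, define its \emph{gain} to be
$\sum_{S\in M}(|S|-1)$.

\begin{lemma}\label{lem:round}
Fix $\sigma,\gamma\in(0,1/2)$, and let $m$ be large. Let $|U|\le m$, and
let $t(S)=O(m^{1-|S|})$ be nonnegative weights on the subsets of $U$ with
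$2\le|S|\le h-1$. Suppose $\sum_{S\ni x}t(S)\le1-\sigma$ for all $x\in U$.
Then there is a random family $M$ of disjoint such sets for which
\begin{enumerate}
\item $\Pr(S\in M)\le(1+\gamma)t(S)$ for each $S$;
\item each $x$ is covered with probability at least
$\sum_{S\ni x}t(S)-\gamma$;
\item any $h-1$ or fewer vertices are all uncovered with probability at
least $\sigma^h-\gamma$;
\item the gain of $M$ is always at least $\sum_S(|S|-1)t(S)-\gamma m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\zeta$ be much smaller than $\gamma$. Put $t'=t/(1-\sigma)$,
$n_u=\sum_{|S|=u}t'(S)\le m/2$ and $D=m^{2h}$. For each $u$, take a set
$W_u$ of $\lceil n_u+\zeta m\rceil$ auxiliary vertices. Form a hypergraph
with $\lfloor Dt'(S)/|W_u|\rfloor$ copies of $S\cup\{w\}$ whenever $|S|=u$
and $w\in W_u$. Its degrees are at most $D$, and any two vertices lie in
$O(D/(\zeta m))$ edges. By Lemma~\ref{lem:kahn}, it has a proper coloring
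with $\lfloor(1+\zeta)D\rfloor$ colors. Choose one of these colors
uniformly, and delete the auxiliary vertices from its edges. The resulting
family $M'$ satisfies
\[
 (1-\zeta)t'(S)-m/D\le\Pr(S\in M')\le t'(S).
\]

Let $X_u$ count the $u$-sets in $M'$. The variable $|W_u|-X_u$ is
nonnegative and has mean at most $3\zeta m$. By Markov's inequality,
$X_u\ge n_u-\sqrt\zeta\,m$ for all $u$ with probability $1-O(\sqrt\zeta)$.

Obtain $M$ by deleting each member of $M'$ independently with probability
$\sigma$. Then (i)--(iii) hold with $2\zeta$ in place of $\gamma$. For
(iii), note that it suffices to delete the at most $h-1$ members covering
the given vertices. By Chernoff's bound, the inequality in (iv) holds with
probability $1-O(\sqrt\zeta)$. Condition on this event. This increases any
probability by a factor of at most $1+O(\sqrt\zeta)$ and decreases it by at
most $O(\sqrt\zeta)$, so (i)--(iii) remain true.
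\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
Take $\sigma$ and $t_j$ from Lemma~\ref{lem:fractional}. Choose $\gamma$
much smaller than $\sigma^h$, and $\eps$ much smaller than $\gamma$.
Independently in each row, apply Lemma~\ref{lem:round} to the restriction
of $(1-3\gamma)t_j$ to sets of size at least two. The degree hypothesis
holds because $t_j(\{x\})\ge3\sigma$. Let $P_j$ consist of the resulting
family and a singleton for each uncovered vertex. Since
\[
 \sum\nolimits_{|S|\ge2}(|S|-1)t_j(S)=|U_j|-p_j+t_j(\varnothing)+O(\eps m),
\]
we always have $|P_j|\le p_j-3\sigma m+O(\gamma m)\le p_j$.

For $|S|\ge2$, the mean of $N(S)$ is at most $(1-\gamma)f(S)$. For each
vertex $x$, the mean of $\sum_{S\ni x,\,|S|\ge2}(f(S)-N(S))$ is
$O(\gamma R)$. Each $S$ is contained in at least $R/5$ rows, so the
expected number of rows in which it is free is at least $\sigma^hR/6$.
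These estimates concern $m^{O(1)}$ sums of independent indicators. By
Chernoff's bound, there is an outcome in which $N(S)\le f(S)$ for
$|S|\ge2$, each vertex lies in $O(\gamma R)$ of the missing copies, and
each $S$ is free in at least $\sigma^hR/10$ rows. Insert the missing copies
by Lemma~\ref{lem:insert}. This does not increase any $|P_j|$, so
Lemma~\ref{lem:rows} applies.
\end{proof}

\section{Embeddings when the dispersion is small}\label{sec:small}

Fix $0<\theta<(h-2)/(h-1)$. Call color $i$ and its rows \emph{heavy} if
$w_i\ge\theta$, and \emph{light} otherwise. Let $J_+$ and $J_-$ be the sets
of heavy and light rows. In this section $\eta>0$ is sufficiently small in
terms of $h$ and $\theta$, and we assume $\eps\le\eta$ and $\mu\le\eta$. By
\eqref{eq:moments},
\begin{equation}\label{eq:polar}
 \sum\nolimits_{j\in J_+}\rho_j=O(\eta R),\qquad
 \sum\nolimits_{j\in J_-}(1-\rho_j)=O(\eta R),\qquad
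 |J_+|=(a+O(\eta))R.
\end{equation}

\subsection{Completing the light colors}

\begin{proposition}\label{prop:small}
If the heavy colors are completable, then $\cG$ has an embedding.
\end{proposition}

\begin{proof}
Choose traces for the heavy colors by Lemma~\ref{lem:traces}, and let $f'$
be the unused capacity. We regard each $S$ as having $f'(S)$ copies that
must be placed in light rows.

Put $\xi=\sqrt\eta$. Let $Z$ be the set of vertices lying in more than
$\xi R$ heavy rows, and put $V'=V\setminus Z$. By \eqref{eq:polar},
$|Z|=O(\xi m)$. A vertex $v\in V'$ is absent from at least $|J_+|-\xi R$
heavy rows, and hence from only $O(\xi R)$ light rows. It also satisfies
\begin{equation}\label{eq:used}
 \sum\nolimits_{S\ni v}(f(S)-f'(S))\le\xi R.
\end{equation}
From now on, all rows considered are light. We proceed in three steps.

\begin{enumerate}
\item \emph{Sets meeting $Z$.} When we place a copy of $S$ in row $j$, we
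delete $S$ from $U_j$ and reduce $p_j$ by one. For any vertex $v$, only
$O(\xi R)$ copies contain both $v$ and a vertex of $Z\setminus\{v\}$.
Initially each $S$ is contained in at least $|J_-|-(h-1)aR\ge R/6$ rows. We
can therefore place all copies with $|S\cap Z|\ge2$ greedily.

Now take the vertices $x\in Z$ in turn. Form a bipartite graph between the
unplaced copies containing $x$ and the rows still containing $x$, joining
$S$ to $j$ if $S\subseteq U_j$. The two sides have equal size by
\eqref{eq:balance}. Each copy is nonadjacent to only $O(\xi R)$ rows,
because its other vertices lie in $V'$.

Each row still has at least $(1-\theta-O(\xi))m\ge m/(h-1)$ vertices in
$V'$. So the sets $\{x\}$ and $\{x,v\}$ with $v\in U_j\cap V'$ have total
capacity at least
\[
 \lambda\binom d{h-1}+\frac{\lambda m}{h-1}\binom d{h-2}=(2+O(\eps))aR.
\]
The heavy colors used at most $|J_+|$ of this capacity, and no copy of
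these sets has been placed yet. Thus each row has at least $aR/2$
neighbors. This exceeds the number of nonneighbors of any copy, so Hall's
theorem gives a perfect matching. Place the copies accordingly.

After this step, every $U_j$ lies in $V'$, and each $v\in V'$ is absent
from $O(\xi R)$ rows. The identities \eqref{eq:balance} hold for the
subsets of $V'$. Each row has lost at most $h|Z|$ vertices, and
$p_j=(m+|U_j|)/h+O(\xi m)$. By \eqref{eq:polar}, all but $O(\xi R)$ rows
had $\rho_j\ge1-\xi$ originally. Call these rows \emph{typical}.

\item \emph{Correct multiplicities.} We prescribe the number $n_{j,u}$ of
parts of size $u$ in row $j$. For typical rows, take
\[
 n_{j,u}=\frac{\binom hu}{h(2^{h-1}-1)}\,|U_j|+O(1)
 \qquad\text{for }u\in[h-1],
\]
with $\sum_uun_{j,u}=|U_j|$. Then $\sum_un_{j,u}=p_j+O(\xi m)$. In any
other row, $|U_j|/p_j$ lies in a fixed closed subinterval of $(1,h-1)$,
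because $1-\theta>1/(h-1)$ and $h/2<h-1$. There we can prescribe exactly
$p_j$ parts, of which $\Omega(m)$ are singletons and $\Omega(m)$ are pairs.
So every row has $n_{j,1},n_{j,2}=\Omega(m)$.

Independently for each row, let $P_j$ be a uniformly random partition with
these part sizes. For $|S|\ge2$, put $q(S)=1-f'(S)/f(S)$, and put $q(S)=0$
for singletons. By \eqref{eq:used} and \eqref{eq:capacity},
$\sum_{S\in P_j}q(S)$ has mean $O(\xi m)$. A transposition changes this sum
by at most $2$. Hence it is $O(\xi m)$ except with probability
exponentially small in $m$, and we condition each $P_j$ on this event. The
effect on the following estimates is negligible.

A set $S\subseteq V'$ of size $u\ge2$ is contained in
$(1+O(\xi))(2^{h-1}-1)\lambda A$ typical rows. In each of them it is a part
with probability $n_{j,u}/\binom{|U_j|}u$. In any other row this
probability is $O(m^{1-u})$. By \eqref{eq:capacity}, the mean of $N(S)$ is
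therefore $(1+O(\xi))f(S)$. Chernoff's bound gives an outcome with the
following properties.
\begin{itemize}
\item[(a)] $N(S)=(1+O(\xi))f(S)$ for all $S\subseteq V'$ with
$2\le|S|\le h-1$.
\item[(b)] Every subset of $V'$ of size at most $h-1$ is free in
$\Omega(R)$ rows.
\item[(c)] For any disjoint $2$-sets $e,e'\subseteq V'$, there are
$\Omega(R/m)$ rows in which $e$ is a part and $e'$ is free.
\end{itemize}
For (c), note that $R/m=\Omega(m)$. Call these the \emph{initial}
partitions.

If $|S|\ge2$ and $N(S)>f'(S)$, spread the surplus evenly over the
occurrences of $S$. By (a), each occurrence receives at most
$2q(S)+O(\xi)$, so each row receives $O(\xi m)$. Flow rounding selects
exactly $N(S)-f'(S)$ occurrences of each such $S$, with $O(\xi m)$ selected
in each row. Break them into singletons. By (a), each vertex lies in
$O(\xi R)$ missing copies. By (b) and Lemma~\ref{lem:insert}, we can insert
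these with $O(\xi m)$ insertions per row. Now $N(S)=f'(S)$ for $|S|\ge2$,
and $|P_j|=p_j+O(\xi m)$ for every $j$.

\item \emph{Correct numbers of parts.} By \eqref{eq:balance}, the singleton
counts are also correct, and $\sum_j|P_j|\le\sum_jp_j$. So if a row $j_1$
has $|P_{j_1}|>p_{j_1}$, then some row $j_2$ has $|P_{j_2}|<p_{j_2}$. We
look for a pair $e'\in P_{j_2}$, a $2$-set $e$ that is free in $j_1$, and a
third row $j$ in which $e$ is a part and $e'$ is free. We then move $e'$
from $j_2$ to $j$, and $e$ from $j$ to $j_1$, leaving singletons behind.
This \emph{exchange} preserves every $N(S)$ and $|P_j|$. It reduces
$|P_{j_1}|$ by one and increases $|P_{j_2}|$ by one. Thus each row serves
as $j_1$ or $j_2$ only $O(\xi m)$ times, and $O(\xi mR)$ exchanges suffice.

It remains to show that an exchange is always available. Say that a vertex
is \emph{touched} in a row if its part there has been altered since the
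initial partitions were chosen. At all times there are $O(\xi mR)$ such
incidences. A vertex is \emph{busy} if it is touched in more than
$\sqrt\xi\,R$ rows, and a row is \emph{busy} if it has more than
$\sqrt\xi\,m$ touched vertices. There are $O(\sqrt\xi\,m)$ busy vertices
and $O(\sqrt\xi\,R)$ busy rows. We never use a busy row as the third row,
so every row has $O(\sqrt\xi\,m)$ touched vertices.

Consequently $j_2$ has an untouched pair $e'$ with no busy vertex, and
$j_1$ has $\Omega(m)$ untouched singletons outside $e'$. By (c), there are
$\Omega(mR)$ choices of $(j,e)$ such that $e$ consists of two of these
singletons and, initially, $e$ is a part of $j$ and $e'$ is free in $j$.
Each row contributes at most $m$ choices. Discard the rows that are busy,
that equal $j_1$ or $j_2$, or in which a vertex of $e'$ is touched. This
removes $O(\sqrt\xi\,mR)$ choices. Discard also the $O(\xi mR)$ choices in
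which $e$ is touched in $j$. Since $\xi$ is small, a choice survives, and
it gives an exchange.
\end{enumerate}
Restore the parts placed in step (i), and apply Lemma~\ref{lem:rows}.
\end{proof}

\subsection{Completing the heavy colors}

\begin{lemma}\label{lem:heavy}
Let $\theta=2/5$. There is $C=C(h)$ such that the heavy colors are
completable whenever $\mu\ge C(2m-n)/m$.
\end{lemma}

\begin{proof}
Put $\ell=2m-n=m-d$. A heavy row has $|U_j|\le3m/5+1$. Call it
\emph{short} if $|U_j|\le m/(10h)$, and \emph{long} otherwise. By
\eqref{eq:polar}, there are $O(\eta R)$ long rows. We partition the heavy
rows independently, as follows.

In a short row, choose a uniformly random maximum matching on $U_j$. Each
$2$-set belongs to it with probability at least $1/|U_j|$. Keep each of its
edges with the probability that makes every $2$-subset of $U_j$ a part with
probability exactly $3/(2m)$. All other vertices are singletons. In a long
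row, choose a uniformly random partition into $\lceil2.02|U_j|/h\rceil$
parts whose sizes differ by at most one. These parts have size at most
$h-1$, and at most $0.35|U_j|$ of them are singletons.

In both cases $|P_j|\le p_j$, and we pad $P_j$ to size $p_j$ with empty
sets. By Lemma~\ref{lem:traces}, it suffices to find an outcome that
respects all capacities.

\begin{enumerate}
\item \emph{Sets of size at least two.} The long rows contribute
$O(\eta)f(S)$ to the mean of $N(S)$. If $|S|=2$, the short rows contribute
at most $(3/2+O(\eta))\lambda A/m$, while
$f(S)=(h-1+O(\eps))\lambda A/m$. So the mean is always at most $0.8f(S)$.
By Chernoff's bound, all these capacities are respected with probability
$1-o(1)$.

\item \emph{Singletons.} Fix $x\in V$, and put
$\rho_j'=|U_j\setminus\{x\}|/(m-1)$. Summing over all rows gives
$\sum_j(1-\rho_j')=\lambda A$. Let $J_x$ be the set of heavy rows
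containing $x$, and put
\[
 \Sigma=\sum\nolimits_{j\in J_x}\rho_j',\qquad
 \Sigma'=\sum\nolimits_{j\notin J_x}(1-\rho_j').
\]
Then $|J_x|=\lambda A+\Sigma-\Sigma'$. In each row $j\in J_x$, the vertex
$x$ lies in a part of size at least two with probability at least
$1.05\rho_j'$. Except with probability $e^{-\Omega(m)}$, this happens in at
least $1.02\Sigma-(m-1)$ rows. Indeed, either that number is negative or
Chernoff's bound applies with mean $\Omega(m)$. In that event,
\[
 N(\{x\})\le\lambda A+m-1-0.02(\Sigma+\Sigma').
\]
If $\ell\le0$, this is at most $\lambda\binom m{h-1}\le f(\{x\})$. Suppose
$\ell\ge1$. Then $f(\{x\})\ge\lambda A-O(\ell R/m)$ and $m=O(R/m)$, while
\[
 \Sigma+\Sigma'\ge\sum\nolimits_j\rho_j'(1-\rho_j')\ge(C\ell-O(1))R/m.
\]
So $N(\{x\})\le f(\{x\})$ if $C$ is large.

\item \emph{The empty set.} Let $W$ be the total size of the short rows.
The expected number of pairs in them is at most $W/40$. By Markov's
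inequality, with probability at least $9/10$ they have at least
$3W/4\ge2.02W/h$ nonempty parts. Since $\sum_{J_+}p_j=\sum_{J_+}(d+|U_j|)/h$,
the number of empty sets is then at most
\begin{align*}
 \frac1h\sum\nolimits_{j\in J_+}(d-1.02\rho_jm)
 &\le\frac1h\sum\nolimits_{j\in J_+}\bigl(d(1-\rho_j)-0.01\rho_jm\bigr)\\
 &\le\frac dh\lambda A-\frac m{100h}\sum\nolimits_j\rho_j(1-\rho_j),
\end{align*}
where the last sum is over all rows and we used \eqref{eq:moments}. The
capacity is $f(\varnothing)=(d/h)\lambda\binom{d-1}{h-1}$. It is at least
$(d/h)\lambda A$ if $\ell\le0$, and at least $(d/h)\lambda A-O(\ell R)$ if
$\ell\ge1$. In both cases it suffices when $C$ is large.\qedhere
\end{enumerate}
\end{proof}

\section{The main embedding theorems and their consequences}\label{sec:final}

\subsection{Proofs of the remaining statements}\label{sec:proofs}

\begin{proof}[Proof of Theorems~\ref{thm:local} and~\ref{thm:dispersion}]
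First suppose $n\le2m+1$. Given $\theta$, take $\eta$ as in
Section~\ref{sec:small}, and then $\eps\le\eta$ as in
Proposition~\ref{prop:large}. Necessity in Theorem~\ref{thm:local} is
clear. Sufficiency follows from Proposition~\ref{prop:large} if
$\mu\ge\eta$, and from Proposition~\ref{prop:small} otherwise.

For Theorem~\ref{thm:dispersion}, take $\theta=2/5$. Let $C\ge1/\eps$ be
large enough for Lemma~\ref{lem:heavy}. Since $\mu\le1/4$, the hypothesis
forces $n\ge(2-\eps)m$. If $\mu\ge\eta$, apply
Proposition~\ref{prop:large}. Otherwise apply Lemma~\ref{lem:heavy} and
Proposition~\ref{prop:small}.

Now suppose $n\ge2m+2$, and put $m'=\lfloor n/2\rfloor$. We extend $\cG$
greedily to $\lambda K_{m'}^h$, keeping the degrees in color $i$ at most
$s_i$. If an edge could not be colored, then for every $i$ one of its
vertices would already have degree $s_i$ in color $i$. This would give
\[
 \lambda B=\sum\nolimits_is_i\le h\lambda\binom{m'-1}{h-1}
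 \le h2^{1-h}\lambda B<\lambda B,
\]
which is impossible. Since $2m'\le n\le2m'+1$, the case of
Theorem~\ref{thm:dispersion} already proved gives an embedding of the
extended coloring. So an embedding of $\cG$ always exists in this range,
and both theorems hold.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:2m}]
Existence follows from Theorem~\ref{thm:dispersion}. To minimize components
we follow~\cite{BJ,CFD2}. Amalgamate the new vertices of an embedding into
$\alpha$, obtaining classes $H_i$, and detach $\alpha$ again by
Lemma~\ref{lem:fair}. The result is an embedding.

Suppose $s_i\ge2$. The components of $H_i$ are the $s_i$-regular components
of $G_i$ and one component containing $\alpha$. No embedding has fewer
components in color $i$. Every $\alpha$-wing contains an edge, and distinct
wings have no old vertex in common. Since $m\le d$,
\[
 h\,\omega_\alpha(H_i)\le ds_i+m\le d(s_i+1)\le3d(s_i-1).
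\]
Hence $\deg_{H_i}(\alpha)-\omega_\alpha(H_i)\ge d$, and the detachment
preserves the number of components.
\end{proof}

\subsection{Sharpness}\label{sec:sharp}

Apply the construction of Section~\ref{sec:hard}, with exponent $1/2$, to a
fixed unsatisfiable instance, such as the four triples on four variables.
For large $m$, $h\mid n$ and $\sqrt m\le2m-n\le m/2$, it gives a proper
coloring with no embedding.
\begin{enumerate}
\item If $2m-n=o(m)$, each test color has load $(h-2)/(h-1)+o(1)$. By
Lemma~\ref{lem:traces}, the set of all other colors is completable. So
Theorem~\ref{thm:local} fails for every $\theta>(h-2)/(h-1)$.

\item By the proof of Lemma~\ref{lem:fill}, there are at least $B/2$
ordinary colors. Their loads are $\Omega((2m-n)/m)$ and differ from one
another by $o(1)$. All loads sum to $A\le4B/9$, so each ordinary load is at
most $8/9+o(1)$. Thus $\mu=\Omega((2m-n)/m)$, and
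Theorem~\ref{thm:dispersion} is sharp up to the value of $C$.
\end{enumerate}

Two questions are not settled here. We do not determine the complexity when
$2m-n$ is positive but smaller than every power of $m$. In particular, we
do not know whether the problem is solvable in polynomial time for bounded
$2m-n$; by Theorem~\ref{thm:local}, only the heavy colors matter there. We
also do not know whether Corollary~\ref{cor:2m} holds without the
assumption $n\ge n_0$.

\end{document}
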